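# Continuum Exceptional Points of Arbitrary Order in Scalar Quasinormal Modes of Rastall String-Fluid Black Holes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that weak, distant Pöschl–Teller bumps create exceptional points (EPs) of every order in the undiscretized scalar quasinormal-mode (QNM) problem of Rastall string-fluid black holes. The proofs include the logarithmic $A=2$ branch, where defectiveness was known only for finite truncations. Near any background QNM with $\operatorname{Re}\omega_0>0$ and $0<r_h\operatorname{Im}\omega_0<1$, a set of $k$ positive bumps can be tuned in infinitely many ways so that exactly $k+1$ modes coalesce. For a simple QNM we give the asymptotic positions, amplitudes and frequency, and we show that weak, well-separated bumps produce no higher order and no other EP of this order. For every $\ell\ge1$, $k$ bumps can also place an EP of order $k$ exactly at any prescribed frequency of the strip outside a discrete set. We derive the Jordan chain, the mode permutations and the leading form of the polynomial ringdown response.

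## 1. Introduction

An exceptional point (EP) of order $n$ is a degeneracy at which $n$ eigenvalues of a non-Hermitian problem merge and a single eigenvector survives [1,2]. A generic displacement of the controls $\mathbf p$ separates the eigenvalues as

$$
\omega_j-\omega_{\rm EP}\simeq e^{2\pi ij/n}\,[\mathbf v\cdot(\mathbf p-\mathbf p_{\rm EP})]^{1/n},\qquad j=1,\dots,n. \tag{1}
$$

The merger imposes $2(n-1)$ real conditions. This count suggests how many controls are needed, but it does not show that the conditions have a real solution.

Black-hole quasinormal modes (QNMs) are poles of an analytically continued Green function [3], and they can merge in this way. EPs and the associated resonances have been found for rotating black holes [4–6]. They also occur when a small bump is added to the potential [7–10]. To our knowledge, the EPs located in these settings are all of second order.

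Two recent studies are closest to this work. Zhang et al. [11] added one Pöschl–Teller bump to the scalar potential of a Rastall string-fluid black hole. They obtained a numerically convergent second-order EP for $A=1$. For the logarithmic $A=2$ branch the coordinates did not converge, and they left the existence of a continuum EP open. Ould El Hadj and Dolan [12] studied a delta-function perturbation of Schwarzschild and found infinite sequences of second-order EPs accumulating at the unperturbed QNMs (see also [13]). They derived the large-distance laws by an asymptotic expansion and checked numerically that the EP structure persists for a Gaussian bump.

We treat any number $k$ of finite-width bumps and prove three results for the differential equation itself.

1. Near a background QNM, $k$ positive bumps produce EPs of order exactly $k+1$ (Theorem 1). Two bumps thus give third-order EPs.
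2. At a prescribed generic frequency, $k$ positive bumps produce EPs of order exactly $k$ (Theorem 2).
3. Both orders are maximal for weak, well-separated bumps, and all EPs of order $k+1$ are classified (Theorem 3).

For $k=1$, the leading formulas of Theorem 1 are those of Ref. [12], adapted to a finite width. What is new in that case is the existence and uniqueness proof, including logarithmic tails.

Our method reduces the QNM condition to an exponential polynomial, with an error bound. Related descriptions of separated barriers appear in Refs. [14,15]. The same exponential polynomials govern delay equations, whose roots of maximal multiplicity are studied in Refs. [16,17]. Inverse theory is known to allow great freedom in placing the resonances of compactly supported potentials [18,19], but there the whole potential is free. Here the background and the bump shape are fixed, and only $2k$ real numbers are adjusted.

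Section 2 sets up the problem and proves the basic estimate. Sections 3 and 4 contain the frequency-domain and time-domain results. Section 5 applies them to the two backgrounds of Ref. [11], and Section 6 concludes. We use $G=c=1$.

## 2. Model and analytical method

### 2.1 Background geometry and scalar perturbations

The metric is $ds^2=-f\,dt^2+dr^2/f+r^2d\Omega^2$, with [11,20]

$$
f(r)=1-\frac{2M}{r}+\frac{Q^2}{r^2}-
\begin{cases}
\varepsilon_{\rm R}\,L\,r^{-1}\log(\lambda_{\rm R}r), & A=2,\\[1mm]
\varepsilon_{\rm R}\,\dfrac{A}{A-2}\,(L/r)^{2/A}, & A\neq2,
\end{cases} \tag{2}
$$

where $L,\lambda_{\rm R}>0$ and $\varepsilon_{\rm R}=\pm1$. We assume that $A>0$ and that the largest positive zero $r_h$ of $f$ is simple. We set $r_h=1$, write $\kappa=f'(r_h)/2$, and let $x$ be the tortoise coordinate with any origin.

A massless scalar $r^{-1}\psi\,Y_{\ell m}e^{i\omega t}$ is damped when $\operatorname{Im}\omega>0$. With $k$ bumps added, its radial equation is

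$$
\frac{d^2\psi}{dx^2}+(\omega^2-V-U)\psi=0,\qquad
V=f\Big[\frac{\ell(\ell+1)}{r^2}+\frac{f'}{r}\Big],\qquad
U=\sum_{j=1}^k\epsilon_jW(x-a_j). \tag{3}
$$

The profile $W$ is real on the real axis. We assume that it is holomorphic in a strip $|\operatorname{Im}x|<\rho$, where $|W|\le Ce^{-2\sigma|\operatorname{Re}x|}$. We also assume that

$$
h(\omega)=\frac1{2i\omega}\int_{\mathbb R}W(x)e^{-2i\omega x}dx
\quad\text{has no zeros in}\quad
\mathcal D=\{\operatorname{Re}\omega>0,\ 0<\operatorname{Im}\omega<\sigma\}. \tag{4}
$$

The bump $W=\operatorname{sech}^2x$ of Ref. [11] qualifies, with $\sigma=1$ and $h=\pi/(i\sinh\pi\omega)$. A Gaussian qualifies for every $\sigma$.

### 2.2 Outgoing solutions and the spectral function

Write $[u,v]=uv'-u'v$ and $\gamma=\operatorname{Im}\omega$. The following lemma is proved in Appendix A.

**Lemma 1.** *(a) For $U=0$ and $\operatorname{Re}\omega>0$, Eq. (3) has solutions $u_-,u_+,v$, holomorphic in $\omega$, such that*

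$$
\begin{aligned}
u_-&=e^{i\omega x}\,[1+O(e^{2\kappa x})], && x\to-\infty,\\
u_+&=e^{-i\omega x}[1+O(1/x)],\qquad v=e^{i\omega x}[1+O(1/x)], && x\to+\infty.
\end{aligned} \tag{5}
$$

*These estimates are locally uniform in $\omega$ and may be differentiated in $x$. They hold for complex $x$ with large $|\operatorname{Re}x|$ if $x$ is replaced by $\operatorname{Re}x$ in the error terms.*

*(b) Define $\alpha(\omega)$ and $\beta(\omega)$ by $u_-=\alpha u_++\beta v$. Then $\beta\not\equiv0$, and $\alpha\not\equiv0$ when $\ell\ge1$.*

The background QNMs are the zeros of $\beta=[u_+,u_-]/(2i\omega)$. At such a zero $\alpha\ne0$, because $u_-$ is nontrivial.

Let $K(x,y)$ solve the background equation in $x$, with $K(y,y)=0$ and $\partial_xK(y,y)=1$. Since $V\in L^1(\mathbb R)$, Gronwall's inequality gives

$$
|K(x,y)|\le Ce^{|\gamma||x-y|},\qquad |u_\pm(x)|\le Ce^{|\gamma||x|}, \tag{6}
$$

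and the same bounds for the first derivatives. For $\operatorname{Re}\omega>0$ and $|\gamma|<\sigma$, define solutions of Eq. (3) by

$$
\psi_\pm(x)=u_\pm(x)+\int_{\pm\infty}^xK(x,y)U(y)\psi_\pm(y)\,dy. \tag{7}
$$

The Volterra iterations converge because $\int|U|e^{2|\gamma||x|}dx<\infty$. The solutions are holomorphic in $\omega$, in the $\epsilon_j$, and in the $a_j$ for $|\operatorname{Im}a_j|<\rho$. As $x\to\pm\infty$, the difference $\psi_\pm-u_\pm$ and its derivative are $o(e^{-|\gamma||x|})$.

For $\gamma<0$, the $\psi_\pm$ are therefore the decaying solutions. Hence the continued Green function is

$$
G(x,y;\omega)=\frac{\psi_-(x_<)\psi_+(x_>)}{2i\omega D(\omega)},\qquad
D=\frac{[\psi_+,\psi_-]}{2i\omega}=\beta+\frac1{2i\omega}\int_{\mathbb R} U\,u_-\psi_+\,dx. \tag{8}
$$

The last equality follows by integrating $[\psi_+,u_-]'=-Uu_-\psi_+$.

The QNMs are the zeros of $D$. A *continuum EP of order $n$* is a zero of multiplicity exactly $n\ge2$ at real values of the controls. Section 3.3 shows that such a zero carries a single Jordan chain of length $n$.

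### 2.3 Distant-bump expansion

A distant bump is amplified by the growth of the outgoing wave. We therefore use two measures of its size, together with the distance of the nearest bump:

$$
\|\epsilon\|=\sum_j|\epsilon_j|,\qquad
\mu=\sum_j|\epsilon_j|\,e^{2\gamma\operatorname{Re}a_j},\qquad
a_{\min}=\min_j\operatorname{Re}a_j .
$$

**Lemma 2.** *Let $\omega$ range over a compact subset of $\mathcal D$. For complex controls with $\|\epsilon\|\le1$, $a_{\min}\ge1$ and $|\operatorname{Im}a_j|\le\rho/2$, we have uniformly*

$$
D=\beta+\alpha h\sum_j\epsilon_je^{-2i\omega a_j}+O\big(\mu\,(a_{\min}^{-1}+\|\epsilon\|)\big). \tag{9}
$$

*For $x$ in a bounded interval, $\psi_\pm-u_\pm=O(\mu)$.*

*Proof.* Put $x^\pm=\max(\pm x,0)$, and insert the Volterra series of $\psi_+$ into Eq. (8). The term of degree $n$ in $U$ is an integral over $x_1<\dots<x_n$. By Eq. (6), its integrand is at most $C^{n+1}\prod_i|U(x_i)|$ times

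$$
e^{\gamma(|x_1|+x_n-x_1+|x_n|)}=e^{2\gamma x_1^-}\,e^{2\gamma x_n^+}.
$$

Since $0<\gamma<\sigma$, we have

$$
\int|U|e^{2\gamma x^-}dx\le C\|\epsilon\|,\qquad \int|U|e^{2\gamma x^+}dx\le C\mu .
$$

For $n\ge2$ the term is thus bounded by $C^n\|\epsilon\|^{n-1}\mu/(n-2)!$. These terms sum to $O(\|\epsilon\|\mu)$. The same bounds, applied to Eq. (7), give the last assertion of the lemma.

For the linear term, write $u_-u_+=\alpha u_+^2+\beta vu_+$. Equations (5) and (6) give, for all real $x$,

$$
|u_-u_+-\alpha e^{-2i\omega x}|\le \frac{Ce^{2\gamma|x|}}{1+x^+}.
$$

The part $\alpha e^{-2i\omega x}$ yields the sum in Eq. (9). For the remainder, put $b=\operatorname{Re}a_j$ and use

$$
|W(x-a_j)|\,e^{2\gamma|x|}\le Ce^{2\gamma b}e^{-2(\sigma-\gamma)|x-b|}.
$$

Splitting the integral at $x=b/2$ bounds the contribution of the $j$th bump by $C|\epsilon_j|e^{2\gamma b}/b$. ∎

The lemma does not require $\mu$ to be small. Where $\alpha\neq0$, it can be written as

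$$
-\frac{D}{\alpha h}=S(\omega)-\sum_j\epsilon_je^{-2i\omega a_j}+O\big(\mu\,(a_{\min}^{-1}+\|\epsilon\|)\big),
\qquad S=-\frac{\beta}{\alpha h}. \tag{10}
$$

## 3. Frequency-domain results

### 3.1 EP location

Fix $k\ge1$ and $\delta\in(0,1)$. We call the positions *$\delta$-separated* if $a_1\ge\delta a_k$ and $a_{j+1}-a_j\ge\delta a_k$ for all $j<k$.

Let $\omega_0\in\mathcal D$ satisfy $\alpha(\omega_0)\ne0$, put $\gamma_0=\operatorname{Im}\omega_0$, and write

$$
S(\omega)=s_0(\omega-\omega_0)^m[1+O(\omega-\omega_0)],\qquad s_0\ne0 .
$$

From now on $m$ denotes the multiplicity of $\omega_0$ as a background QNM, with $m=0$ if it is not one. The EPs lie near the lattice positions

$$
b_j=\frac{\pi n_j-\phi}{2\operatorname{Re}\omega_0},\qquad n_j\in\mathbb Z,\qquad \phi=\arg[s_0(2i)^{-m}]. \tag{11}
$$

For $\delta$-separated $b_1<\dots<b_k$ we put

$$
a=b_k,\qquad \tau_j=\frac{b_j}{a},\qquad Z_j=\prod_{i\ne j}\frac{b_i}{|b_i-b_j|}.
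$$

The thresholds and constants below depend only on the background, $\ell$, $W$, $\omega_0$, $k$ and $\delta$.

**Theorem 1.** *Let $\omega_0\in\mathcal D$ be a background QNM of any multiplicity $m\ge1$. For every $\delta$-separated choice of lattice positions with $a$ large enough, there are real controls*

$$
a_j=b_j+O(1/a),\qquad \epsilon_j=O(a^{-m}e^{-2\gamma_0b_j}),
$$

*that give a continuum EP of order exactly $k+1$ at a frequency $\omega_{\rm EP}=\omega_0+O(1/a)$. The parities of the $n_j$ can be chosen so that all $\epsilon_j>0$. If $m=1$, then*

$$
\omega_{\rm EP}=\omega_0+\frac i2\sum_{j=1}^k\frac1{b_j}+O(a^{-2}), \tag{12}
$$

$$
\epsilon_j=(-1)^{n_j+j}\,\frac{|s_0|\,Z_j}{2b_j}\,
\exp\Big(-2\gamma_0b_j-\sum_{i=1}^k\frac{b_j}{b_i}\Big)\,[1+O(1/a)]. \tag{13}
$$

**Theorem 2.** *Let $\omega_0\in\mathcal D$ satisfy $\alpha(\omega_0)\beta(\omega_0)\ne0$. For every $\delta$-separated choice of lattice positions with $a$ large enough, there are real controls*

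$$
a_j=b_j+O(1/a),\qquad
\epsilon_j=(-1)^{n_j+j-1}|S(\omega_0)|\,Z_j\,e^{-2\gamma_0b_j}[1+O(1/a)], \tag{14}
$$

*for which $\omega_0$ itself is a zero of $D$ of order exactly $k$. For $\ell\ge1$, the excluded frequencies form a discrete subset of $\mathcal D$.*

For $k=1$, Eqs. (11)–(13) reproduce the equal spacing, the shift $i/(2a)$ and the amplitude $|s_0|e^{-2\gamma_0a}/(2ea)$ found in Ref. [12].

We first solve a limiting problem exactly. For $0<\tau_1<\dots<\tau_k$, define

$$
F(\zeta)=\zeta^m-\sum_jc_je^{-\tau_j\zeta},\qquad
\mathcal L=\prod_j(\partial_\zeta+\tau_j),\qquad P=\mathcal L\,\zeta^m .
$$

Let $\mathcal L_j$ be $\mathcal L$ with its $j$th factor omitted, and put $P_j=\mathcal L_j\zeta^m$. Let $\zeta_*=0$ if $m=0$, and let $\zeta_*$ be the smallest real root of $P$ if $m\ge1$.

**Lemma 3.** *If $m\geq1$, the root $\zeta_*$ exists and is negative and simple. For every $m\ge0$, the unique coefficients for which $F$ vanishes to order at least $k$ at $\zeta_*$ are*

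$$
c_j=\frac{e^{\tau_j\zeta_*}P_j(\zeta_*)}{\prod_{i\ne j}(\tau_i-\tau_j)}. \tag{15}
$$

*They are real and nonzero. The order of vanishing is exactly $k+1$ if $m\ge1$ and exactly $k$ if $m=0$.*

*Proof.* Let $m\ge1$. We claim that applying any $n$ factors of $\mathcal L$ to $\zeta^m$ gives a polynomial $p$ of degree $m$ with $\min(m,n)$ simple negative roots, all other roots being at zero. This is true for $n=0$.

For the inductive step, use $(\partial+\tau)p=e^{-\tau\zeta}(e^{\tau\zeta}p)'$. The function $e^{\tau\zeta}p$ vanishes at $-\infty$, at the negative roots of $p$, and at zero if $n<m$. Rolle's theorem gives $\min(m,n+1)$ distinct negative roots of $(\partial+\tau)p$. A root at zero loses one unit of multiplicity. This accounts for all $m$ roots and proves the claim.

The conditions $F^{(n)}(\zeta_*)=0$ for $0\le n<k$ form a Vandermonde system for the $c_j$, so they have a unique solution. They imply $\mathcal L_jF(\zeta_*)=0$, which is Eq. (15). Since $\mathcal LF=P$, they also imply $F^{(k)}(\zeta_*)=P(\zeta_*)$.

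For $m=0$, we have $P=\prod_j\tau_j\ne0$ and $P_j=\prod_{i\ne j}\tau_i\ne0$, which settles that case.

For $m\ge1$, we have $P(\zeta_*)=0$, and differentiating $\mathcal LF=P$ gives $F^{(k+1)}(\zeta_*)=P'(\zeta_*)\neq0$. If $P_j(\zeta_*)$ vanished, then $P=P_j'+\tau_jP_j$ would make $\zeta_*$ a double negative root of $P_j$. The claim excludes this. ∎

For $m=1$ we have $P=(\zeta+\sum_j\tau_j^{-1})\prod_j\tau_j$, so

$$
\zeta_*=-\sum_j\frac1{\tau_j},\qquad
c_j=-\frac{e^{\tau_j\zeta_*}}{\tau_j}\prod_{i\ne j}\frac{\tau_i}{\tau_i-\tau_j}. \tag{16}
$$

*Proof of Theorems 1 and 2.* Take the $c_j$ from Lemma 3 and define the real amplitudes

$$
\epsilon_j^0=(-1)^{n_j}|s_0|\,(2a)^{-m}c_j\,e^{-2\gamma_0b_j}. \tag{17}
$$

The lattice (11) is chosen so that $\epsilon_j^0e^{-2i\omega_0b_j}=s_0(2ia)^{-m}c_j$. Introduce new variables $(\zeta,d,\eta)$ by

$$
\omega=\omega_0+\frac{\zeta}{2ia},\qquad a_j=b_j+d_j,\qquad \epsilon_j=\epsilon_j^0e^{\eta_j}.
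$$

Let $\zeta$ lie in a fixed disc, and let $(d,\eta)$ lie in a small fixed complex polydisc. Then $\mu=O(a^{-m})$, $a_{\min}^{-1}=O(1/a)$, and $\|\epsilon\|$ is exponentially small. Equation (10) becomes

$$
F_a:=-\frac{(2ia)^mD}{s_0\,\alpha h}
=\zeta^m-\sum_jc_je^{w_j}e^{-\tau_j\zeta}+O(1/a),
\qquad w_j=\eta_j-2i\omega_0d_j. \tag{18}
$$

The remainder is holomorphic in $(\zeta,d,\eta)$. By Cauchy's estimates, its derivatives of any fixed order are also $O(1/a)$ on a smaller domain. The $\tau_j$ range over a compact set on which $\zeta_*$ and the $c_j$ are continuous, so all bounds are uniform.

Now restrict $d$ and $\eta$ to real values. Because $\operatorname{Re}\omega_0\ne0$, the map $(d_j,\eta_j)\mapsto w_j$ is a real-linear isomorphism from $\mathbb R^2$ to $\mathbb C$. Each bump therefore supplies one free complex parameter.

For Theorem 1, consider the map

$$
\Phi_a(\zeta,w)=(F_a,\partial_\zeta F_a,\dots,\partial_\zeta^kF_a)\in\mathbb C^{k+1}.
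$$

It differs by $O(1/a)$ in $C^1$ from the map $\Phi$ obtained by dropping the remainder in Eq. (18). By Lemma 3, $\Phi(\zeta_*,0)=0$.

Let $J$ be the Jacobian of $\Phi$ at this point. Its $\zeta$ column is $(0,\dots,0,P'(\zeta_*))$, and its $w_j$ column has entries $-c_je^{-\tau_j\zeta_*}(-\tau_j)^n$ for $n=0,\dots,k$. Hence

$$
\det J=\pm P'(\zeta_*)\prod_jc_je^{-\tau_j\zeta_*}\prod_{i<j}(\tau_j-\tau_i)\ne0. \tag{19}
$$

For large $a$, the map $X\mapsto X-J^{-1}\Phi_a(X)$ is therefore a contraction of a small ball about $(\zeta_*,0)$, whose radius is independent of $a$. So $\Phi_a$ has exactly one zero in that ball, and this zero lies within $O(1/a)$ of the centre. There $\partial_\zeta^{k+1}F_a=P'(\zeta_*)+O(1/a)\ne0$, so the order is exactly $k+1$.

Equations (12) and (13) follow from Eqs. (16) and (17). The sign of each $c_j$ is constant on the connected set of ordered $\tau_j$. The parity of $n_j$ can thus be chosen to make $\epsilon_j$ positive.

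For Theorem 2, fix $\zeta=0$ and apply the same argument to $w\mapsto(F_a,\dots,\partial_\zeta^{k-1}F_a)$. Its limiting Jacobian is the Vandermonde block of $J$. At the solution, $\partial_\zeta^kF_a=\prod_j\tau_j+O(1/a)\ne0$. Equations (15) and (17) give Eq. (14), and Lemma 1(b) gives the discreteness of the excluded set. ∎

### 3.2 Maximal order and classification

**Theorem 3.** *Let $\mathcal K\subset\mathcal D$ be a compact set in which $\alpha$ has no zeros and $\beta$ has only simple zeros. Fix $k$ and $\delta$. For real $\delta$-separated positions with $a_k$ large enough, and real amplitudes with $\|\epsilon\|$ small enough, the following hold.*

*(i) Every zero of $D$ in $\mathcal K$ has order at most $k+1$.*

*(ii) Every zero of order $k+1$ is one of the EPs of Theorem 1, with separation constant $\delta/2$, attached to a background QNM in $\mathcal K$.*

In particular, the order is at most $k$ if $\mathcal K$ contains no background QNM, so Theorem 2 is also optimal. No relation between the sizes of the amplitudes and the distances is assumed.

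*Proof.* Take any sequence of controls with $a:=a_k\to\infty$ and $\|\epsilon\|\to0$, for which $D$ has a zero $\omega'\in\mathcal K$ of order at least $k+1$. It suffices to show that a subsequence satisfies (i) and (ii). We may assume that $\omega'\to\omega_0$ and $a_j/a\to\tau_j$.

Put $N=|S(\omega')|+a^{-1}+\mu(\omega')$ and $\omega=\omega'+\zeta/(2ia)$. For bounded $\zeta$ we have $\mu(\omega)\le CN$, so the error in Eq. (10) is $o(N)$. Along a subsequence, $-D/(N\alpha h)$ converges locally uniformly to

$$
\widetilde F(\zeta)=F_0+F_1\zeta-\sum_jC_je^{-\tau_j\zeta},
$$

where

$$
F_0=\lim\frac{S(\omega')}N,\qquad
F_1=\frac{\xi\,S'(\omega_0)}{2i},\qquad
\xi=\lim\frac1{aN},\qquad
C_j=\lim\frac{\epsilon_je^{-2i\omega'a_j}}N .
$$

The normalization gives $|F_0|+\xi+\sum_j|C_j|=1$. If $\xi>0$, then $S(\omega')\to0$. In that case $\omega_0$ is a simple background QNM and $F_1\ne0$.

The limit $\widetilde F$ vanishes to order at least $k+1$ at $\zeta=0$. Thus $\mathcal L\widetilde F(0)=0$, which reads

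$$
F_0=-F_1\sum_j\tau_j^{-1}.
$$

If $\xi=0$, then $F_1=F_0=0$, and the Vandermonde system forces every $C_j$ to vanish. This contradicts the normalization, so $\xi>0$. Then $\widetilde F^{(k+1)}(0)=F_1\prod_j\tau_j\neq0$, which proves (i).

Next, $2ia(\omega'-\omega_0)\to F_0/F_1=\zeta_*$. The uniqueness statement of Lemma 3 gives $C_j/F_1=c_je^{-\tau_j\zeta_*}$, with $c_j$ as in Eq. (16). Equivalently,

$$
\frac{2ia}{s_0}\,\epsilon_je^{-2i\omega_0a_j}\longrightarrow c_j\in\mathbb R\setminus\{0\}.
$$

Since $\epsilon_j$ is real, the phase of this relation forces $a_j=b_j+o(1)$ for a lattice position $b_j$. The relation then gives $\epsilon_j/\epsilon_j^0\to1$. So the variables $(\zeta,w)$ of Eq. (18) tend to $(\zeta_*,0)$. They eventually lie in the ball where $\Phi_a$ has a unique zero, which proves (ii). ∎

### 3.3 Defectiveness and the Jordan chain

Let $D$ have a zero of order $n$ at $\omega_{\rm EP}$. The outgoing solution at each end is unique up to scale, so there is only one independent mode.

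At $x=0$, at least one of $\psi_-$ and $\psi_-'$ is nonzero near $\omega_{\rm EP}$. Choose a holomorphic $c(\omega)$ so that the corresponding component of $\psi_+-c\psi_-$ vanishes. The other component is then a holomorphic multiple of $D$. Hence

$$
\psi_+-c\psi_-=O\big((\omega-\omega_{\rm EP})^n\big).
$$

The Taylor coefficients $\chi_j=\partial_\omega^j\psi_+/j!$ at $\omega_{\rm EP}$, for $0\le j<n$, are therefore also those of $c\psi_-$. They satisfy the outgoing conditions at both ends, differentiated in $\omega$, and

$$
(-\partial_x^2+V+U-\omega_{\rm EP}^2)\chi_j=2\omega_{\rm EP}\chi_{j-1}+\chi_{j-2},
\qquad \chi_{-1}=\chi_{-2}=0. \tag{20}
$$

This is a Jordan chain of length $n$ for the quadratic pencil. The numerator in Eq. (8) is a nonzero multiple of $\chi_0(x)\chi_0(y)$ at $\omega_{\rm EP}$, so $G$ has a pole of order exactly $n$.

### 3.4 Closed-loop transport and mode exchange

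Consider an EP of Theorem 1, and let $\mathbf p=(a_j,\epsilon_j)\in\mathbb R^{2k}$. By the Weierstrass preparation theorem, $D$ is locally a nonvanishing factor times

$$
z^{k+1}+\sum_{n=0}^{k-1}B_n(\mathbf p)z^n,\qquad z=\omega-\omega_c(\mathbf p), \tag{21}
$$

where $\omega_c$ is the mean of the $k+1$ nearby QNMs.

The first variations of $(D,\dots,\partial_\omega^{k-1}D)$ at $\omega_{\rm EP}$ are related to those of $(B_0,\dots,B_{k-1})$ by an invertible triangular matrix. The former depend invertibly on $\delta\mathbf p$, by the Vandermonde block of $J$. Thus $\mathbf p\mapsto(B_0,\dots,B_{k-1})$ is a local diffeomorphism from $\mathbb R^{2k}$ to $\mathbb C^k$.

It follows that the EP is isolated in control space. Equation (1) holds with $n=k+1$ along every direction in which $B_0$ changes to first order.

Moreover, every small configuration of $k+1$ frequencies about their mean is attained. The ordered configurations of distinct points form a path-connected set. Hence *every permutation of the $k+1$ modes is produced by an arbitrarily small closed loop of the real controls*. For $k=1$ this is the usual mode exchange.

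## 4. Time-domain response

The retarded kernel is $(2\pi)^{-1}\int e^{i\omega t}G\,d\omega$, integrated along a line in $\operatorname{Im}\omega<0$. A pole contributes $i\operatorname{Res}(e^{i\omega t}G)$. For a simple background QNM this contribution is $\Gamma e^{i\omega_0t}$, where

$$
\Gamma(x,y)=\frac{u_-(x_<)u_+(x_>)}{2\omega_0\beta'(\omega_0)} .
$$

Take an EP of Theorem 1 with $m=1$, and let $x,y$ lie in a bounded interval. Lemma 2 gives $\psi_\pm=u_\pm+O(1/a)$, and $-s_0\alpha h=\beta'$ at $\omega_0$. Equation (18) then gives

$$
iG\,d\omega=[\Gamma+O(1/a)]\,\frac{d\zeta}{F_a}.
$$

Centre both $F_a$ and $F$ at their zeros of order $k+1$. The Laurent coefficients of $1/F_a$ then differ from those of $1/F$ by $O(1/a)$. The EP therefore contributes

$$
e^{i\omega_{\rm EP}t}\sum_{n=0}^k[\Gamma q_n+O(1/a)]\Big(\frac t{2a}\Big)^n,
\qquad
\sum_nq_nT^n=\operatorname*{Res}_{z=0}\frac{e^{zT}}{F(\zeta_*+z)}. \tag{22}
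$$

The function $F(\zeta_*+z)$ solves $\mathcal LF=z\prod_j\tau_j$ with zero initial data. Its Laplace transform in $z$ is $s^{-2}\prod_j\tau_j/(s+\tau_j)$. Expanding at large $s$ gives

$$
F(\zeta_*+z)=\Big(\prod_j\tau_j\Big)\sum_{n\ge0}\frac{(-1)^nH_n(\tau)\,z^{k+1+n}}{(k+1+n)!},
$$

where $H_n$ is the complete homogeneous symmetric polynomial of degree $n$.

At leading order, the polynomial multiplying $\Gamma e^{i\omega_{\rm EP}t}$ depends only on the bump positions. Its highest term is $(k+1)\prod_j(t/2a_j)$. For one and two bumps it equals, respectively,

$$
\frac23+\frac t{a_1},
\qquad
\frac{3}{4a_1a_2}\Big[t^2+(a_1+a_2)\,t+\frac{a_1^2+6a_1a_2+a_2^2}{10}\Big]. \tag{23}
$$

The first expression shows that the constant and linear Jordan terms are comparable at times $t\sim a_1$. This is consistent with the failure of the purely linear fit in Ref. [11]. Equation (22) describes the EP pole alone. The full signal also contains the other poles and the branch cut.

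## 5. The $A=1$ and $A=2$ branches

In this section lengths are measured in units of $M$. The two backgrounds of Ref. [11] are

$$
f_{A=1}=1-\frac2r+\frac{0.44}{r^2},\qquad
f_{A=2}=1-\frac2r+\frac1{r^2}-\frac{\log r}{r}.
$$

The first has the simple outer horizon $r_h=1+\sqrt{0.56}$. For the second, $rf$ is strictly convex, vanishes at $r=1$ with slope $-1$, and tends to infinity. It thus has exactly one further zero $r_h>1$, which is simple. Theorems 1–3 apply to both backgrounds.

To exhibit a QNM in $\mathcal D$, put $g=r(2f-rf')=-r^4\,d(f/r^2)/dr$. Then

$$
g_{A=1}=2r-6+\frac{1.76}r,\qquad g_{A=2}=2r-5+\frac4r-3\log r .
$$

Both functions are strictly convex, negative at $r_h$, and unbounded above, and both satisfy $g'<2$. Hence $f/r^2$ has exactly one exterior critical point $r_c$, which is a nondegenerate maximum. Since $f<1$ in the exterior, the Lyapunov exponent of the photon orbit satisfies

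$$
\lambda^2=\frac{f(r_c)\,g'(r_c)}{2r_c^2}<\frac1{r_h^2}.
$$

By Appendix B, for every sufficiently large $\ell$ there is a QNM with $\operatorname{Re}\omega_0>0$ and $\operatorname{Im}\omega_0=\lambda/2+o(1)$. It satisfies $0<r_h\operatorname{Im}\omega_0<1$. We obtain the following statement.

**Corollary.** *Take either background, with the Pöschl–Teller profile of Ref. [11].*

*(i) For every $\ell\ge1$ and every $k\ge2$, there are continuum EPs of order exactly $k$, produced by $k$ arbitrarily weak positive bumps. Their frequency can be prescribed anywhere in $\mathcal D$ outside a discrete set.*

*(ii) Every background QNM in $\mathcal D$ is a limit of second-order continuum EPs produced by one positive bump. It is also a limit of EPs of order $k+1$ produced by $k$ positive bumps, for each $k$. Such a QNM exists for all sufficiently large $\ell$.*

The logarithmic term is therefore no obstruction to continuum EPs. Part (i) covers the value $\ell=2$ used in Ref. [11] with no further input. To apply part (ii) at $\ell=2$, one needs an oscillating background QNM in the strip. Low-multipole modes of this family have been computed numerically [20], but we do not prove their existence.

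Equation (19) also bears on numerical searches. If $D$ is perturbed by a small holomorphic error of size $\Delta$ near one of these EPs, the relocated EP moves by $O(\Delta)$. The larger response $\Delta^{1/(k+1)}$ affects only the splitting of the modes at fixed controls.

## 6. Conclusion

We have shown that the scalar QNM problem of Rastall string-fluid black holes has continuum EPs of every order once weak bumps are added, including on the logarithmic branch. With $k$ bumps, order $k+1$ is reached near background QNMs and order $k$ at prescribed frequencies. Both orders are maximal in the regime of Theorem 3. The EPs of order $k+1$ realize all permutations of the merging modes and contribute a ringdown term $t^ke^{i\omega_{\rm EP}t}$.

Apart from the discreteness claim in Theorem 2, the three theorems use only the integrability of $V$ and Lemma 1(a). The proof of that lemma applies equally to the Regge–Wheeler and Zerilli potentials. Gravitational perturbations of Schwarzschild therefore have the same higher-order EPs.

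The results have definite limits. We have not computed the threshold distance, so we do not certify the particular numerical points near $a=9.37$ and $a=10.10$ in Ref. [11]. Nor do we prove convergence of the discretization used there. For the $\operatorname{sech}^2$ profile, modes with $r_h\operatorname{Im}\omega\ge1$ are not covered, although Gaussian bumps have no such restriction. Finally, the bumps are phenomenological, and it is a separate question whether matter can generate them [21].

## Appendix A. Endpoint behavior and proof of Lemma 1

**Infinity.** For some $\nu\in(0,1)$, Eq. (2) gives $f-1=O(|r|^{-\nu})$ and $f'=O(|r|^{-1-\nu})$ at large $|r|$ in the sector $|\arg r|\le3\pi/4$. This includes the logarithmic case. Hence $x(r)=r+O(|r|^{1-\nu})$.

For $\operatorname{Re}x\ge R$ with $R$ large, Rouché's theorem on the disc $|r-x|\le|x|/2$ gives a unique holomorphic inverse $r(x)$. So $V$ is holomorphic in this half-plane, with $|V|\le C|x|^{-2}$.

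Put $u_+=e^{-i\omega x}p(x)$, where $p$ solves

$$
p(x)=1+\int_0^{-i\infty}\frac{1-e^{-2i\omega z}}{2i\omega}\,V(x+z)\,p(x+z)\,dz .
$$

For $\operatorname{Re}\omega>0$, the kernel is bounded by $1/|\omega|$ on the path. The integral of $|V|$ along the path is at most $\pi C/\operatorname{Re}x$. The iteration therefore converges to a function holomorphic in $(x,\omega)$, with

$$
|p-1|\le\exp\Big(\frac{\pi C}{|\omega|\operatorname{Re}x}\Big)-1. \tag{24}
$$

Differentiating and integrating by parts gives $p''-2i\omega p'=Vp$, which is the background equation. Cauchy's estimate bounds $p'$. The solution $v$ is obtained by replacing $\omega$ with $-\omega$ and integrating towards $+i\infty$. It obeys the same bound.

**Horizon.** Since $r_h$ is a simple zero, $r$ and $V$ are holomorphic functions of $e^{2\kappa x}$ near $e^{2\kappa x}=0$, and $V$ vanishes there. We take for $u_-$ the Frobenius series, namely $e^{i\omega x}$ times a power series in $e^{2\kappa x}$ with constant term one. Its recursion divides by $4\kappa n(\kappa n+i\omega)$ for $n\ge1$. These numbers are nonzero for $\operatorname{Re}\omega>0$ and for $|\omega|<\kappa$. This proves (a).

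**Part (b).** For real $\omega>0$, constancy of $[u_-,\bar u_-]$ gives $|\beta|^2-|\alpha|^2=1$. Hence $\beta\not\equiv0$.

Suppose that $\ell\ge1$ and $\alpha\equiv0$. Then $|u_-|=|v|$ for real $\omega$. By Eq. (24), $|u_-|$ evaluated at $x=1/\omega$ stays bounded as $\omega\to0^+$.

On the other hand, $V\ge x^{-2}$ for $x\ge x_1$ with $x_1$ large. On the interval $[x_1,1/\omega]$ we thus have

$$
(|u_-|^2)''=2|u_-'|^2+2(V-\omega^2)|u_-|^2\ge0 .
$$

At $\omega=0$ we can write $u_-=r\varphi$, where $(r^2\varphi_x)_x=\ell(\ell+1)f\varphi$, and $\varphi\to1$, $\varphi_x\to0$ at the horizon. This solution is positive and increasing. By continuity, $(|u_-|^2)'(x_1)\ge c>0$ for small $\omega$. Convexity gives $|u_-(1/\omega)|^2\ge c\,(1/\omega-x_1)\to\infty$, a contradiction. ∎

## Appendix B. Background modes at large multipole number

The barrier-top formula below is classical [22,23]. We include a proof that covers the logarithmic tail.

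Write $\Lambda^2=\ell(\ell+1)$ and $V=\Lambda^2V_0+V_1$, with $V_0=f/r^2$. Suppose that $V_0$ has a single critical point, which is a nondegenerate maximum. Place it at $x=0$, so that

$$
E(x):=\Omega^2-V_0(x)=\Omega^2\lambda^2x^2+O(x^3),\qquad \Omega,\lambda>0 .
$$

We show that, for each fixed $n\ge0$, there is a QNM

$$
\omega=\Lambda\Omega+i\lambda(n+\tfrac12)+o(1),\qquad \ell\to\infty. \tag{25}
$$

By Appendix A and real analyticity, $V_0$ and $V_1$ are bounded and holomorphic in a region $|\operatorname{Im}x|<\theta_0(1+|\operatorname{Re}x|)$. For real $s$, $E(s)$ is comparable to $\min(s^2,1)$, and $sE'(s)\ge0$. Cauchy's estimates give, uniformly in $s\neq0$,

$$
\frac{E(se^{-i\theta})}{E(s)}=1-i\theta\,\frac{sE'(s)}{E(s)}+O(\theta^2),\qquad 0\le\frac{sE'(s)}{E(s)}\le C .
$$

We can therefore fix a small $\theta>0$ such that

$$
\operatorname{Im}[-e^{-2i\theta}E(se^{-i\theta})]\ge\theta E(s),\qquad |E(se^{-i\theta})|\le2E(s).
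$$

Put $x=ye^{-i\theta}/\sqrt\Lambda$ with $y$ real, and $\omega=\Lambda\Omega+i\lambda\nu$ with $\nu$ in a fixed complex disc. The background equation becomes $\psi_{yy}=\mathcal Q_\Lambda\psi$, where

$$
\mathcal Q_\Lambda=-e^{-2i\theta}\big[\Lambda E(x)+2i\Omega\lambda\nu+O(1/\Lambda)\big].
$$

For a large fixed $Y$ and all large $\Lambda$, we have $\operatorname{Im}\mathcal Q_\Lambda\ge1$ and $|\mathcal Q_\Lambda|\le C\operatorname{Im}\mathcal Q_\Lambda$ on $|y|\ge Y$. Also $\arg\omega<\theta$, so Lemma 1 shows that $u_\pm$ decay exponentially as $y\to\pm\infty$.

For $\psi=u_+$, integration by parts gives

$$
-\bar\psi\psi_y(Y)=\int_Y^\infty(|\psi_y|^2+\mathcal Q_\Lambda|\psi|^2)\,dy .
$$

Its imaginary and real parts imply

$$
\int_Y^\infty(|\psi_y|^2+|\psi|^2)\,dy\le C\,|\psi(Y)\,\psi_y(Y)|. \tag{26}
$$

Thus $\psi(Y)\ne0$, and we normalize $\psi(Y)=1$. Since $\mathcal Q_\Lambda$ is uniformly bounded on $[Y,Y+1]$, the left side of Eq. (26) is at least $c\,|\psi_y(Y)|^2$. So $\psi_y(Y)$ and the integral are both uniformly bounded.

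Every subsequential limit as $\Lambda\to\infty$ is then a solution, square integrable at $+\infty$, of

$$
\psi_{zz}=(z^2-2\nu)\psi,\qquad z=e^{i(\pi/4-\theta)}\sqrt{\Omega\lambda}\,y .
$$

This solution is unique once $\psi(Y)=1$ is imposed. By Vitali's theorem, the normalized solutions converge locally uniformly in $\nu$. The same argument applies to $u_-$ at $-Y$.

The Wronskian of the two normalized solutions thus converges to that of the harmonic oscillator. Since $|\pi/4-\theta|<\pi/4$, the limit vanishes exactly at $\nu=n+\tfrac12$. Hurwitz's theorem gives Eq. (25). ∎
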